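# Directed acyclic graph autoregressions with exact neighbor correlation on every map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Priors for areal random effects are expected to be both scalable and interpretable. On a tree the AR(1) model is both: its Cholesky factor is sparse, its variances are one, neighbors have correlation $\rho$, and correlations decay geometrically. The directed acyclic graph autoregressive (DAGAR) model retains the variances and neighbor correlations on rectangular grids, but loses them on irregular maps. We prove that all four properties can be had on every map. Each connected planar graph carries a Gaussian autoregression with at most nine parents per region in which, for every $0<\rho<1$, all variances are exactly one, all neighbor correlations are exactly $\rho$, and the correlation at distance $d$ lies between $\rho^{d}$ and $\rho^{cd}$. Here $c>0$ is an absolute constant. The result extends, with other constants, to every proper minor-closed class, and to all graphs of bounded degeneracy with a polylogarithmic loss. A logarithmic loss is unavoidable there. We also show that neither first-order conditional autoregressions nor autoregressions on nearby parents can give the same guarantees, however their weights are chosen.

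**Keywords:** Areal data, Covariance selection, Directed acyclic graphs, Planar graphs, Sparse Cholesky factors

## 1 Introduction

In disease mapping, a map of $k$ regions is represented by a graph whose edges join regions with a common border, and each region $i$ receives a Gaussian random effect $w_i$. The joint law usually has a scale parameter and a dependence parameter $\rho$. To choose priors for these parameters, or to compare their estimates across studies, one needs them to mean the same thing in every part of every map.

The conditional autoregressive (CAR) model of Besag (1974) and the simultaneous model of Whittle (1954) do not meet this need. Their variances differ between regions, and their correlations are related to $\rho$ in counterintuitive ways (Wall, 2004). Datta, Banerjee, Hodges and Gao (2019) introduced the DAGAR model in response. It regresses each region on its earlier neighbors, so its density can be evaluated in linear time. They proved that under suitable orderings it has unit variances and neighbor correlation $\rho$ on trees and rectangular grids, with correlation $\rho^d$ at distance $d$ on trees. Irregular graphs were studied only numerically. There the identities fail: on three mutually adjacent regions, the last has variance $1+2\rho^3(1-\rho)/(1+\rho^2)^2$.

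Several other approaches give some of the desired properties. Covariance selection (Dempster, 1972) produces a Markov field with prescribed variances and neighbor covariances. Besag and Kooperberg (1995) proposed it for spatial models, and Csikvári and Szegedy (2018) studied the case of constant $\rho$. It requires solving a global optimization problem, and its correlations need not decay. Ben-David and Rajaratnam (2012) give a sequential procedure that decides whether prescribed covariances can be realized on a given directed acyclic graph (DAG). The answer can be negative.

Decay by itself follows from metric embedding theory. Lee, Mendel and Naor (2005) show that the square root of a planar metric embeds in Hilbert space with bounded distortion. A Gaussian kernel then gives correlations between $\rho^d$ and $\rho^{cd}$, but neither a sparse Cholesky factor nor equal neighbor correlations. Sparse approximations of geostatistical processes (Vecchia, 1988; Datta et al., 2016; Schäfer, Katzfuss and Owhadi, 2021) start from Euclidean coordinates and in general reproduce moments only approximately.

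We show that sparsity, exact moments and geometric decay are compatible on every planar graph, with no restriction on degrees or on $\rho$. We first build a slowly varying field from a hierarchy of well-separated regions. This step borrows from Lévy's midpoint construction, multiresolution approximations (Katzfuss, 2017), the maximin ordering (Guinness, 2018), and the partitions of unity of Lang and Schlichenmaier (2005). Each remaining region is then regressed on this field and on its earlier neighbors. The main work is to show that the interpolation stays accurate over arbitrarily many scales with boundedly many parents, and that the neighbor correlations can then be made exact without destroying the decay.

## 2 Model

### 2.1 Cholesky factors

Let $G=(V,E)$ be a connected graph with $k\ge2$ vertices and shortest-path distance $d(i,j)$. Throughout, $0<\rho<1$. For centered random variables, $\langle X,Y\rangle$ denotes covariance and $\|X\|$ standard deviation. A *DAG autoregression* consists of an ordering of $V$ and equations

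$$w_i=\sum_{j\in \mathrm{Pa}(i)}B_{ij}w_j+\sigma_i\epsilon_i. \tag{1}$$

Here the parents $\mathrm{Pa}(i)$ precede $i$, $\sigma_i>0$, and the $\epsilon_i$ are independent standard normal variables. There are no auxiliary variables. The precision matrix is $(I-B)^\top F(I-B)$ with $F=\mathrm{diag}(\sigma_i^{-2})$. If each vertex has at most $M$ parents, then sampling and evaluating the normalized density take $O(Mk)$ operations.

A covariance matrix $\Sigma$ is *calibrated at $\rho$* if $\Sigma_{ii}=1$ for all $i$ and $\Sigma_{ij}=\rho$ for all neighbors $i,j$. For an integer $\delta\ge2$, an ordering $\pi$ of $V$ is *$\delta$-sparse* if every vertex has at most $\delta$ earlier neighbors. By Euler's formula, every planar graph has a $5$-sparse ordering. Such an ordering is enough for calibration alone. All proofs are in the Appendix.

**Theorem 1.** *If $G$ has a $\delta$-sparse ordering, there are parent sets of size at most $2\delta-1$ that support, for every $\rho$, a calibrated DAG autoregression with $B_{ij}\ge0$, $\sigma_i^2\ge1-\rho$ and $\Sigma_{ij}\ge\rho^2$ for all $i,j$.*

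In this model every region depends on the same few initial regions, so correlations do not decay. To obtain decay, we replace that common component by one that varies over the map.

### 2.2 Multiresolution autoregressive models

Let $n\ge2$ be an integer and $\gamma\ge1$. We say that $G$ has *$(n,\gamma)$-covers* if, for every $r>0$, $V$ can be covered by sets of diameter at most $\gamma r$ so that each closed ball of radius $r$ meets at most $n$ of them. Diameters are measured in $G$. This is a quantitative form of finite Assouad–Nagata dimension.

Suppose $G$ has such covers and a $\delta$-sparse ordering $\pi$. Set

$$D=\delta+1,\qquad \eta=\frac1{16D^2},\qquad \kappa=\frac\eta8,\qquad R=\frac4\kappa,$$

$$\Lambda=80n\gamma,\qquad K=3\Lambda\sqrt n,\qquad L=4K^2,\qquad s_\ell=\frac{30nL}{\kappa}L^\ell\quad(\ell\ge0).$$

If $G$ has diameter less than $4R$, we use the model of Theorem 1. Otherwise we define the variables in three groups, in the following order.

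**Knots.** Start at any vertex $o$ and repeatedly add a vertex farthest from those already chosen. Let $H_\ell$ consist of $o$ and the vertices added at distance at least $s_\ell$. Then $H_0\supseteq H_1\supseteq\cdots$, and $H_\ell=\{o\}$ for large $\ell$. Points of $H_\ell$ are at least $s_\ell$ apart, and every vertex is within $s_\ell$ of $H_\ell$. The vertices of $H_0$ are *knots*, and those of $H_\ell\setminus H_{\ell+1}$ have *level* $\ell$.

For each $\ell$, take the cover for radius $s_\ell/(10\gamma)$, and assign to each of its sets $U$ a closest knot $h(U)\in H_\ell$. For $v\in V$ and $h\in H_\ell$, put

$$f_U(v)=\Big(1-\frac{20\gamma\, d(v,U)}{s_\ell}\Big)_+,\qquad \psi_\ell(v,h)=\frac{\sum_{U:h(U)=h}f_U(v)}{\sum_U f_U(v)}.$$

Once the variables on $H_\ell$ are defined, interpolate and standardize them:

$$y_\ell(v)=\sum_{h\in H_\ell}\psi_\ell(v,h)w_h,\qquad z_\ell(v)=\frac{y_\ell(v)}{\|y_\ell(v)\|}.$$

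Set $w_o=\epsilon_o$. Working from high levels to low, give a knot $h$ of level $\ell$ the equation

$$w_h=\rho_\ell\, z_{\ell+1}(h)+\sqrt{1-\rho_\ell^2}\;\epsilon_h,\qquad \rho_\ell=\rho^{L^\ell}. \tag{2}$$

**Satellites.** Put $\alpha=\rho^{1+\eta}$ and $a=\sqrt\alpha$. We want every region to have correlation close to $a$ with the slowly varying field around it. The field $z_0$ fails this test at a knot $h$, since it equals $w_h$ near $h$. We therefore choose a *satellite* $h^*$ at distance exactly $2R$ from $h$, which is possible because the diameter is at least $4R$, and set

$$w_{h^*}=a\,w_h+\sqrt{1-\alpha}\;\epsilon_{h^*}. \tag{3}$$

Near $h$ we rotate the field from $w_h$ to $w_{h^*}$. Let $\phi=\arccos a$. If $v$ is within distance $R+2$ of a knot $h$, define

$$\phi_v=\phi\min\Big\{1,\frac{R+2-d(v,h)}R\Big\},$$

$$\zeta_v=\cos\phi_v\,w_h+\sin\phi_v\,\epsilon_{h^*}=\frac{\sin(\phi-\phi_v)\,w_h+\sin\phi_v\,w_{h^*}}{\sin\phi}. \tag{4}$$

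For all other $v$, put $\phi_v=0$ and $\zeta_v=z_0(v)$. Knots and satellites are called *special*. Any two special vertices are at least $2R$ apart.

**Ordinary vertices.** The remaining vertices are taken in the order $\pi$. Let $N(v)$ contain the special neighbors of $v$ and its earlier ordinary neighbors, so that $|N(v)|\le D$. Set

$$w_v=a(1-\beta_v)\zeta_v+\sum_{u\in N(v)}b_{vu}w_u+\sigma_v\epsilon_v,\qquad \beta_v=\sum_{u\in N(v)}b_{vu}. \tag{5}$$

The coefficients $b_{vu}$ solve the linear equations $\langle w_v,w_x\rangle=\rho$ for $x\in N(v)$, and $\sigma_v$ is chosen to make $\|w_v\|=1$. That these choices are always possible is part of the next theorem.

### 2.3 Interpretation of $\rho$

**Theorem 2.** *Let $G$ have a $\delta$-sparse ordering and $(n,\gamma)$-covers. The construction of Section 2.2 defines a DAG autoregression whose ordering and parent sets do not depend on $\rho$. Each vertex has at most $\delta+\max(n,\delta-1)$ parents. For every $0<\rho<1$:*

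*(i) the covariance matrix $\Sigma$ is calibrated at $\rho$;*

*(ii) $\rho^{d(i,j)}\le\Sigma_{ij}\le\rho^{c\,d(i,j)}$ for all $i,j$;*

*(iii) $B_{ij}\ge0$ and $\sigma_i^2\ge1-\rho$ for all $i,j$.*

*Here $c=c_0/(\delta^2n^9\gamma^4)$ for an absolute constant $c_0>0$.*

Combining this with known covering theorems gives our main result.

**Theorem 3.** *In each of the following cases, one DAG serves for all $\rho$.*

*(a) Every connected planar graph has a DAG autoregression satisfying (i)–(iii), with at most nine parents per vertex and an absolute constant $c>0$.*

*(b) The connected graphs of a minor-closed class have such models, with a common bound on the number of parents and a common $c>0$, if and only if the class excludes some graph.*

*(c) Every connected graph with a $\delta$-sparse ordering has such a model with at most $2\delta+\log_2k$ parents per vertex and $1/c=O(\delta^2\log^{13}k)$.*

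Thus, if the precision matrix is multiplied by $\tau_w$, then $1/\tau_w$ is the variance of every region and $\rho$ is the correlation across every border. The same $\rho$ governs the range of dependence. By (ii), the variogram $1-\Sigma_{ij}$ is comparable to $\min\{1,d(i,j)\log(1/\rho)\}$, with constants that are uniform over all planar maps, all pairs of regions and all $\rho$.

### 2.4 Impact of ordering

Theorem 2 holds for every admissible choice of ordering, knots, covers and satellites. These choices have no effect on variances or neighbor correlations.

They can also be averaged out. Fix a rule that makes all the choices from a numbering of the regions, and draw the numbering uniformly at random. The resulting mixture of sparse autoregressions depends only on $G$. Its covariance still satisfies (i) and (ii), because these conditions are convex. By contrast, the average of precision matrices considered by Datta et al. (2019) does not preserve calibration.

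The ordering does affect the cost of computing the coefficients when $\rho$ changes. Let $t_\pi$ be the largest number of vertices that can be reached from one vertex, itself included, along paths of $G$ that move backwards in $\pi$.

**Theorem 4.** *Fix $\delta$ and $n$. Once the choices that do not involve $\rho$ have been made, $B$ and $F$ can be computed in $O(k\min\{k,t_\pi\log k\})$ elementary real operations. Every planar graph has an $80$-sparse ordering with $t_\pi=O(\log^2k)$.*

On planar graphs the coefficients therefore cost $O(k^2)$ with nine parents, or $O(k\log^3k)$ with at most $159$ parents. Each density evaluation then costs $O(k)$.

## 3 Limits of local models

Our model uses some parents that are far from their children. The next result shows that this is necessary, and that some geometric assumption is needed to keep $c$ away from zero.

**Theorem 5.**

*(a) Fix an integer $r\ge1$, $\sigma>0$ and $\rho>\cos(\pi/(4r))$. For all large $k$, the cycle on $k$ vertices has no calibrated DAG autoregression in which all parents lie within distance $r$ of their children and all $\sigma_i\ge\sigma$.*

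*(b) On the planar graph $K_{2,m}$, let $\Sigma$ be positive definite and calibrated at $\rho$, and suppose $\Sigma^{-1}$ vanishes at all distinct non-adjacent pairs. The correlation $x$ of the two hubs satisfies $x/(1-x^2)\ge m\rho^2/4$. Hence $x\to1$ as $m\to\infty$.*

*(c) There are $\rho\in(0,1)$, $C<\infty$ and arbitrarily large cubic graphs on which every covariance matrix satisfying (i) and (ii) has $c\le C/\log k$.*

Part (a) covers DAGAR-type models with any ordering, any coefficients and any fixed neighborhood radius. Part (b) covers first-order CAR models with arbitrary weights, including covariance selection. Part (c) makes no sparsity assumption, so the decay rate in Theorem 3(c) is optimal up to the power of the logarithm.

## 4 Discussion

The interpretability that DAGAR has on trees and grids is available on every map, with a Cholesky factor of linear size. The price is a few parents per region that are not its neighbors.

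The calibration is exact at every size, but the decay bound is an existence result with very poor constants. Our proof gives a value of $c$ below $10^{-17}$. For planar graphs $4R=73{,}728$, so on a map of ordinary size the construction returns the model of Theorem 1. We make no claim about empirical performance. Smaller scales can be tried in (2)–(5): whenever the linear systems are solvable and give positive $\sigma_v^2$, calibration remains exact. It is open to find the best $c$ for planar graphs, and to decide whether all correlations can also be made increasing in $\rho$.

## Appendix: Proofs

### A.1 Proof of Theorem 1

Among unit-variance variables with common correlation $\rho$, the regression of one on $m\ge1$ others has coefficients $\rho/(1+(m-1)\rho)$. It explains variance

$$\alpha_m=\frac{m\rho^2}{1+(m-1)\rho}\in[\rho^2,\rho).$$

Put $j=\delta-1$, call the first $j$ vertices *roots*, and give them this equicorrelated law. If $k\le j$ we are done. Otherwise, let $y$ be $\rho/(1+(j-1)\rho)$ times the sum of the root variables. Then $\|y\|^2=\alpha_j$, and $y$ has covariance $\rho$ with each root. Put

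$$\rho'=\frac{\rho-\alpha_j}{1-\alpha_j}=\frac{\rho}{1+j\rho}<\frac1\delta .$$

On the other vertices we construct, in order, unit-variance variables $r_v$ independent of the roots. They will have covariance $\rho'$ for neighbors, and covariance in $[0,\rho']$ for all distinct pairs.

Let $I+\Gamma$ be the covariance matrix of the earlier non-root neighbors of $v$. The matrix $\Gamma$ is nonnegative, with row sums at most $(\delta-1)\rho'<1$. So $b\mapsto\rho'\mathbf 1-\Gamma b$ is a contraction of the cube of vectors with entries in $[0,\rho']$. Its fixed point solves $(I+\Gamma)b=\rho'\mathbf 1$ and has sum $\beta<1$. The variable $\sum_ub_ur_u$ has variance $\beta\rho'\le\rho'$, and its covariance with each earlier non-neighbor lies in $[0,\beta\rho']$. Adding independent noise of variance $1-\beta\rho'$ defines $r_v$.

Set $w_v=y+\sqrt{1-\alpha_j}\,r_v$. This model is calibrated, and all its covariances are at least $\alpha_j\ge\rho^2$. Moreover $w_v=(1-\beta)y+\sum_ub_uw_u+\sigma_v\epsilon_v$, with $\sigma_v^2\ge(1-\alpha_j)(1-\rho')=1-\rho$. This equation has at most $j+\delta$ parents. ∎

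### A.2 Three lemmas

Put $\lambda=\log(1/\rho)$, $\theta=\lambda/s_0$ and $c_1=1/(768n^2Ls_0)$. Then $\rho_\ell=e^{-\theta s_\ell}$.

**Lemma 1.** *The probability vectors $\psi_\ell(v,\cdot)$ have the following properties.*

*(a) If $\psi_\ell(v,h)>0$, then $d(v,h)\le2s_\ell$.*

*(b) If $h\in H_\ell$ and $d(v,h)\le s_\ell/4$, then $\psi_\ell(v,h)=1$.*

*(c) The supports of the vectors $\psi_\ell(u,\cdot)$ with $d(u,v)\le s_\ell/(20\gamma)$ contain at most $n$ knots in total.*

*(d) $\|\psi_\ell(u,\cdot)-\psi_\ell(v,\cdot)\|_1\le\Lambda\, d(u,v)/s_\ell$.*

*Proof.* Write $s=s_\ell$. Each set $U$ has diameter at most $s/10$ and is within $s$ of $h(U)$. Also $f_U(v)>0$ implies $d(v,U)<s/(20\gamma)$. This gives (a).

In (b), each $U$ with $f_U(v)>0$ lies entirely within $0.4s$ of $h$. It is therefore at least $0.6s$ from every other point of $H_\ell$, so $h(U)=h$. In (c), all the sets involved meet the ball of radius $s/(10\gamma)$ about $v$.

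For (d), at most $2n$ of the functions $f_U$ are nonzero at $u$ or $v$, so $\|f(u)-f(v)\|_1\le40n\gamma\,d(u,v)/s$. Both vectors have $\ell_1$ norm at least one, so normalizing them at most doubles this bound. Merging coordinates does not increase it. ∎

**Lemma 2.** *Let $d=d(u,v)$. Then $\langle z_0(u),z_0(v)\rangle\ge\rho^{\kappa d/2}$. If $d>6s_0$, then also $\langle z_0(u),z_0(v)\rangle\le\rho^{c_1d}$.*

*Proof.* By downward induction on the level, every knot variable has variance one and is a nonnegative combination of the $\epsilon$'s, and

$$\frac1n\le\sum_h\psi_\ell(v,h)^2\le\|y_\ell(v)\|^2\le1 .$$

In particular (2) is well defined. We may assume $d\ge1$.

*Step 1: smoothness.* Let $M_\ell$ be the maximum of $\|w_g-w_h\|/d(g,h)$ over distinct $g,h\in H_\ell$, with $M_\ell=0$ if $H_\ell=\{o\}$. For adjacent vertices $x,x'$, the knots used by $y_\ell(x)$ and $y_\ell(x')$ are within $4s_\ell+1$ of one another. Coupling the two weight vectors and using Lemma 1(d) gives

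$$\|y_\ell(x)-y_\ell(x')\|\le\frac{\Lambda}{2s_\ell}(4s_\ell+1)M_\ell\le3\Lambda M_\ell .$$

Any nonzero vectors $y,y'$ with normalizations $z,z'$ satisfy $\|y-y'\|^2\ge\|y\|\|y'\|\|z-z'\|^2$. Hence $z_\ell$ is $KM_\ell$-Lipschitz on $V$.

For $h\in H_\ell$ we have $\|w_h-z_{\ell+1}(h)\|^2\le2\theta s_\ell$. This follows from (2) if $h$ has level $\ell$, and otherwise the left side is zero by Lemma 1(b). Therefore $M_\ell\le KM_{\ell+1}+3\sqrt{\theta/s_\ell}$. Since $\sqrt L=2K$, downward induction gives

$$M_\ell\le6\sqrt{\theta/s_\ell}.$$

If $\psi_\ell(v,h)>0$, it follows that

$$\|w_h-z_{\ell+1}(v)\|\le\sqrt{2\theta s_\ell}+2s_\ell KM_{\ell+1}\le8\sqrt{\theta s_\ell}.$$

Also $\langle z_\ell(v),z_{\ell+1}(v)\rangle\ge\langle y_\ell(v),z_{\ell+1}(v)\rangle$, and the right side is an average of the numbers $\langle w_h,z_{\ell+1}(v)\rangle$. Hence $\|z_\ell(v)-z_{\ell+1}(v)\|\le8\sqrt{\theta s_\ell}$. Taking the least $\ell$ with $s_\ell\ge d$, we obtain

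$$\|z_0(u)-z_0(v)\|\le16\sum_{j<\ell}\sqrt{\theta s_j}+6Kd\sqrt{\theta/s_\ell}\le(32+6K)\sqrt{\theta d}\le7K\sqrt{\theta d}.$$

Thus

$$\langle z_0(u),z_0(v)\rangle\ge1-7L\theta d. \tag{6}$$

*Step 2: expansion at level $\ell$.* Substituting (2) for the knots of levels $0,\dots,\ell-1$ gives

$$z_0(v)=p_\ell(v)+\xi_\ell(v),\qquad p_\ell(v)=\sum_{h\in H_\ell}A_\ell(v,h)w_h. \tag{7}$$

Here $\xi_\ell(v)$ is a nonnegative combination of the $\epsilon_h$ of level below $\ell$. It is orthogonal to every $w_h$ with $h\in H_\ell$. By Lemma 1(a), all knots appearing in these two combinations are within $2(s_0+\dots+s_\ell)\le3s_\ell$ of $v$.

Let $P_\ell$ be the matrix product $\psi_0\psi_1\cdots\psi_\ell$. Substitution at level $j$ replaces a knot $h$ by the vector $\psi_{j+1}(h,\cdot)$ times a factor. The factor is $\rho_j/\|y_{j+1}(h)\|$ if $h$ has level $j$, and one if $h\in H_{j+1}$. So $A_\ell$ and $P_\ell$ have the same support, and

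$$A_\ell\ge\rho_0\cdots\rho_{\ell-1}P_\ell\quad\text{entrywise}.$$

For $\ell\ge1$, $P_\ell(v,\cdot)$ is an average of vectors $\psi_\ell(h,\cdot)$ with $d(h,v)\le3s_{\ell-1}\le s_\ell/(20\gamma)$. By Lemma 1(c), for every $\ell\ge0$ its support has at most $n$ points. Since all covariances are nonnegative and $\|p_\ell(v)\|\le1$,

$$\sum_hA_\ell(v,h)^2\le1,\qquad\sum_hA_\ell(v,h)\le\sqrt n. \tag{8}$$

Now apply (7) to $w_h=z_0(h)$ at the level $j$ of a knot $g$. This gives $\langle w_h,\epsilon_g\rangle=A_j(h,g)\sigma_g$. Hence

$$0\le\langle w_h,\epsilon_g\rangle\le\sigma_g\qquad(g,h\in H_0), \tag{9}$$

the case $g=o$ being immediate.

*Step 3: the lower bound.* Take the least $\ell$ with $s_\ell\ge4\Lambda d$. By Lemma 1(d),

$$\|P_\ell(u,\cdot)-P_\ell(v,\cdot)\|_1\le\tfrac14+6\Lambda/L\le\tfrac12.$$

The pointwise minimum of these two vectors therefore has mass at least $3/4$, on at most $n$ points. Since $\sum_{j<\ell}s_j\le8\Lambda d$,

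$$\langle z_0(u),z_0(v)\rangle\ge\sum_hA_\ell(u,h)A_\ell(v,h)\ge\frac9{16n}e^{-16\Lambda\theta d}\ge e^{-n-X},\qquad X=L\theta d .$$

If $X>1/14$, this is at least $e^{-15nX}$. If $X\le1/14$, then (6) gives the lower bound $e^{-14X}$. In both cases the covariance is at least $e^{-15nX}=\rho^{\kappa d/2}$.

*Step 4: the upper bound.* Take the largest $\ell$ with $6s_\ell<d$, so that $s_\ell\ge d/(6L)$. The expansions (7) for $u$ and $v$ involve disjoint sets of knots. Thus $\langle z_0(u),z_0(v)\rangle=\langle p,p'\rangle$, where $p=p_\ell(u)$ and $p'=p_\ell(v)$. Two distinct knots of $H_\ell$ have covariance at most $\rho_\ell$, by (2) applied to the later one. So (8) gives

$$\langle p,p'\rangle\le n\rho_\ell. \tag{10}$$

We need a second bound for $\rho_\ell$ near one. Put

$$\nu=A_\ell(u,\cdot)-A_\ell(v,\cdot),\qquad \sigma^2=1-\rho_\ell^2,\qquad T=\|p-p'\|/\sigma.$$

If $h$ has level exactly $\ell$, then $\langle p-p',\epsilon_h\rangle=\sigma\nu_h$. By the Bessel and Cauchy–Schwarz inequalities, these knots contribute at most $S=\sqrt{2n}\,T$ to $\|\nu\|_1$.

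Each of the two supports has diameter at most $6s_\ell<s_{\ell+1}$, so it contains at most one knot of $H_{\ell+1}$. For such a knot $g$ we have $\sigma_g\ge\sigma$. Taking the covariance of $p-p'$ with $\epsilon_g$ and using (9) gives

$$|\nu_g|\le T+\sum_{h\text{ later than }g}|\nu_h|.$$

These at most two knots contribute at most $T+S$ and $2T+2S$ respectively. Consequently

$$\|p\|+\|p'\|\le\|\nu\|_1\le4S+3T\le8\sqrt n\,\|p-p'\|/\sigma .$$

Since $4\langle p,p'\rangle\le(\|p\|+\|p'\|)^2-\|p-p'\|^2$ and $\|p\|,\|p'\|\le1$, we conclude that

$$\langle p,p'\rangle\le1-\frac{1-\rho_\ell^2}{64n}. \tag{11}$$

Let $Y=\theta s_\ell$. If $Y\ge n$, then (10) is at most $e^{-Y/2}$. If $Y<n$, then $1-e^{-2Y}\ge2Y/(1+2Y)\ge Y/(2n)$, so (11) is at most $e^{-Y/(128n^2)}$. Finally, $Y\ge\lambda d/(6Ls_0)$, which gives the claim. ∎

**Lemma 3.** *Let $u,v\in V$, let $x,x'$ be special, and put $\omega(d)=\rho^{c_1(d-6s_0)}$.*

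*(a) $\langle\zeta_u,\zeta_v\rangle\ge\rho^{\kappa d(u,v)}$, $\;\langle w_x,\zeta_v\rangle\ge a\rho^{\kappa d(x,v)}$ and $\;\langle w_x,w_{x'}\rangle\ge\alpha\rho^{\kappa d(x,x')}$.*

*(b) If $d(x,v)\le2$, then $\langle w_x,\zeta_v\rangle=a$.*

*(c) Each covariance in (a) is at most $\omega(d)$, where $d$ is the distance between its two vertices.*

*Proof.* Since $2R+2\le s_0/4$, Lemma 1(b) gives $z_0=w_h$ within distance $2R+2$ of any knot $h$. So $\zeta_v$, and also $w_v$ when $v$ is special, has the form

$$t\,z_0(v)+t'\epsilon_{h^*},\qquad a\le t\le1,\quad t'\ge0, \tag{12}$$

where $d(v,h)\le2R$ whenever $t'>0$. Satellite innovations are orthogonal to $z_0$. Note also that $\rho\le a\le\sqrt\rho$.

For the first bound in (a), let $d=d(u,v)$. If $d\ge R$, then (12) and Lemma 2 give $\langle\zeta_u,\zeta_v\rangle\ge\rho^{2+\kappa d/2}\ge\rho^{\kappa d}$. If $\phi_u=\phi_v=0$, Lemma 2 applies directly. In the remaining case both vertices are within $2R+2$ of one knot. Concavity of $\log\cos$ then gives

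$$\langle\zeta_u,\zeta_v\rangle=\cos(\phi_u-\phi_v)\ge\cos(\phi d/R)\ge a^{d/R}\ge\rho^{\kappa d}.$$

When $x$ is a knot, the second bound follows from $w_x=z_0(x)$, (12) and Lemma 2. When $x$ is a satellite, it follows from the first bound and $w_x=a\zeta_x+\sqrt{1-\alpha}\,\epsilon_x$. The third bound follows from (12) and Lemma 2.

For (b), $\zeta_v$ equals $w_{h^*}$ within distance two of $h$, and equals $w_h$ within distance two of $h^*$.

Part (c) is trivial if $d\le6s_0$. Otherwise the two expressions (12) share no satellite, and Lemma 2 applies. ∎

### A.3 Proof of Theorem 2

We prove (ii) with $c=c_1/2$. Then $1/c$ is an absolute multiple of $D^2n^9\gamma^4$, and $c\le1/(24s_0)$.

In any unit-variance DAG autoregression with all $\sigma_i^2\ge1-\rho$, each conditional mean has variance at most $\rho$. Hence

$$\Sigma_{ij}\le\sqrt\rho\qquad(i\ne j). \tag{13}$$

If the diameter is less than $4R$, then $c\,d(i,j)\le1/2$ for all pairs, and the result follows from Theorem 1 and (13). Assume from now on that the diameter is at least $4R$.

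*Constants.* Put $b_0=(\rho-\alpha)/(1-\alpha)$ and $q=2Db_0$. We have $b_0\le\rho$. Also $\rho-\alpha\le\eta\rho\lambda\le\eta(1-\rho)$, so $b_0\le\eta$. Hence

$$q\le2D\sqrt{\eta\rho}=\frac{\sqrt\rho}2,\qquad q^2\le\frac{b_0}4,\qquad 2Dq\le\frac14. \tag{14}$$

Since $\rho-\alpha=\alpha(\rho^{-\eta}-1)\ge\alpha\eta\lambda$, we also have

$$\frac{\alpha(1-\rho^{j\kappa})}{1-\alpha}\le\frac{jb_0}8\qquad(j\ge0). \tag{15}$$

*Induction hypothesis.* We add the ordinary vertices one at a time. We maintain that the variables constructed so far are calibrated, and that each constructed ordinary vertex $x$ has $b_{xu}\ge0$, $\beta_x\le q$ and $\sigma_x^2\ge1-\rho$. We also maintain, for all constructed $x,x'$ and all $t\in V$,

$$a\rho^{\kappa(d(x,t)+1)}\le\langle w_x,\zeta_t\rangle\le a+(1-a)q^{(3-d(x,t))_+}, \tag{16}$$

$$\langle w_x,w_{x'}\rangle\ge\alpha\rho^{\kappa(d(x,x')+2)}, \tag{17}$$

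$$\langle w_x,\zeta_t\rangle\le\omega(d(x,t)),\qquad\langle w_x,w_{x'}\rangle\le\omega(d(x,x')). \tag{18}$$

No two special vertices are adjacent, so Lemma 3 starts the induction. Let $v$ be the next ordinary vertex.

*Solving for the coefficients.* For distinct $u,x\in N(v)$, define

$$\mu_x=\frac{a\langle w_x,\zeta_v\rangle-\alpha}{1-\alpha},\qquad e_{ux}=\frac{\langle w_u,w_x\rangle-\alpha}{1-\alpha}.$$

Since $a(1-a)\le(1-\alpha)/2$, (15) and (16) give $-b_0/4\le\mu_x\le q^2/2$. Thus $|\mu_x|\le b_0/4$.

As $d(u,x)\le2$, (15) and (17) give $e_{ux}\ge-b_0/2$. The later of $u$ and $x$, say $u$, is ordinary. Its equation (5), together with (16), gives

$$\langle w_u,w_x\rangle\le a(1-\beta_u)\{a+(1-a)q\}+\beta_u .$$

Hence $e_{ux}\le3q/2$.

Write $b_u=b_{vu}$ and $\beta=\beta_v$. The equations $\langle w_v,w_x\rangle=\rho$ are equivalent to

$$(I+\Gamma)b=b_0\mathbf 1-\mu,\qquad \Gamma_{xx}=-\mu_x,\qquad\Gamma_{xu}=e_{ux}-\mu_x\quad(u\ne x).$$

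Every entry of $\Gamma$ has absolute value at most $2q$, so its absolute row sums are at most $1/4$ by (14). The right side has entries in $[3b_0/4,\,5b_0/4]$. The solution is therefore unique, and

$$\|b\|_\infty\le\frac{5b_0}3,\qquad b_u\ge\frac{3b_0}4-\frac{5b_0}{12}>0.$$

In particular $0\le\beta\le q\le1/2$. If $N(v)$ is empty, then $\beta=0$.

*The conditional variance.* Let $p=a(1-\beta)\zeta_v+\sum_ub_uw_u$. Since $\mu_u\le b_0$, we have $a\langle w_u,\zeta_v\rangle\le\rho$. Therefore $a\langle p,\zeta_v\rangle\le(1-\beta)\alpha+\beta\rho\le\rho$. Using $\langle p,w_u\rangle=\rho$, we get

$$\|p\|^2=(1-\beta)\,a\langle p,\zeta_v\rangle+\beta\rho\le\rho .$$

Thus $\sigma_v^2=1-\|p\|^2\ge1-\rho$, and $w_v$ is well defined and calibrated.

*Propagating the bounds.* The innovation $\epsilon_v$ is orthogonal to all earlier variables and to every $\zeta_t$. Each $u\in N(v)$ is adjacent to $v$. Since $\beta\le1/2$, the weighted arithmetic–geometric mean inequality gives $1-\beta+\beta\rho^{2\kappa}\ge\rho^\kappa$.

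With $d=d(v,t)$, Lemma 3(a) and (16) now yield

$$\langle w_v,\zeta_t\rangle\ge a\rho^{\kappa d}(1-\beta+\beta\rho^{2\kappa})\ge a\rho^{\kappa(d+1)},$$

$$\langle w_v,\zeta_t\rangle\le a+\beta(1-a)q^{(2-d)_+}\le a+(1-a)q^{(3-d)_+}.$$

This is (16) for $v$. For an earlier vertex $x$ and $d=d(v,x)$, (16) and (17) yield

$$\langle w_v,w_x\rangle\ge\alpha\rho^{\kappa(d+1)}(1-\beta+\beta\rho^{2\kappa})\ge\alpha\rho^{\kappa(d+2)},$$

which is (17).

By Lemma 3(c) and (18), both $\langle w_v,\zeta_t\rangle$ and $\langle w_v,w_x\rangle$ are at most

$$\omega(d)\{a(1-\beta)+\beta\rho^{-c_1}\},$$

where $d$ is the corresponding distance. The factor in braces is at most one, because (14) and $c_1\le1/2$ give

$$\beta\rho^{-c_1}(1-\rho^{c_1})\le\tfrac12(1-\sqrt\rho)\le(1-\beta)(1-a).$$

This proves (18). The cases $x=x'=v$ are trivial, so the induction is complete.

*Conclusion.* We have proved (i). Part (iii) holds at ordinary vertices by the induction and (4), and at special vertices by (2) and (3).

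Write $d=d(i,j)$. The lower bound in (ii) follows from (i) when $d\le1$. When $d\ge2$ it follows from (17), since $1+\eta+\kappa(d+2)\le d$. The upper bound follows from (13) when $1\le d\le12s_0$, and from (18) when $d>12s_0$.

A knot has at most $n$ parents, and a satellite has one. An ordinary vertex $v$ with no special neighbor has at most $\delta+n$. If $v$ has a special neighbor, then $\zeta_v$ is a single variable, so $v$ has at most $\delta+2\le\delta+n$ parents. None of these parent sets depends on $\rho$. ∎

### A.4 Proof of Theorem 3

We use the following theorem of Distel (2023), proved earlier for planar graphs and graphs of bounded genus by Bonamy et al. (2020). For each minor-closed class that excludes some graph, there is $\gamma'$ with this property: for every graph in the class and every $r>0$, the vertices are covered by three families of sets of diameter at most $\gamma'r$, and sets in the same family are more than $r$ apart.

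Applying this with $2r$ gives $(3,\max(1,2\gamma'))$-covers. For planar graphs we take $\delta=5$, and Theorem 2 gives at most $5+\max(3,4)=9$ parents. This proves (a).

Graphs that exclude a fixed minor have bounded average degree (Mader, 1967). Repeatedly removing a vertex of minimum degree therefore gives a $\delta$-sparse ordering with bounded $\delta$. This proves sufficiency in (b). Necessity follows from Theorem 5(c).

For (c) we use the standard ball-growing argument (Linial and Saks, 1993). Fix $r$, and let $\mathcal B(v,t)$ be the closed ball of radius $t$. At the start of each round, let $W$ be the set of uncovered vertices. Pick $v\in W$ and the least $j\ge0$ with

$$|W\cap\mathcal B(v,2r(j+1))|\le2\,|W\cap\mathcal B(v,2rj)|.$$

Then $j\le\log_2k$. Add $W\cap\mathcal B(v,2rj)$ to the cover, delete the larger ball from $W$, and repeat until $W$ is empty.

The sets produced in one round are more than $2r$ apart, and they cover at least half of the previously uncovered vertices. So $G$ has $(\lfloor\log_2k\rfloor+1,\,4\log_2k)$-covers, and Theorem 2 applies. ∎

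### A.5 Proof of Theorem 4

Store each variable as a sorted list of its nonzero coefficients on the $\epsilon$'s. There are $O(\log k)$ levels, and by Step 2 of Lemma 2, $z_0(v)$ involves at most $n$ innovations of each level. So each $\zeta_v$ and each special variable has a list of length $O(\log k)$. Unrolling (5), an ordinary variable has a list of length $O(\min\{k,t_\pi\log k\})$.

Each vertex requires a bounded number of inner products and linear combinations of such lists, and at most one linear system of bounded size. The same argument applies to the model of Theorem 1, whose lists have length at most $t_\pi+\delta$. This proves the first claim.

For the second claim we use two results. Every planar graph is a subgraph of the strong product of a path and a graph $J$ of treewidth at most $8$ (Dujmović et al., 2020). We may assume that $J$ has at most $k$ vertices. Every graph of treewidth $t$ on at most $k$ vertices has a rooted tree decomposition of width at most $3t+2$ and depth $O(\log k)$ (Bodlaender and Hagerup, 1998).

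Take such a decomposition of $J$, and order its vertices by the depth of their highest bag. All earlier neighbors of a vertex lie in its highest bag, so there are at most $26$ of them. Backward paths stay within the bags between that bag and the root, so they reach $O(\log k)$ vertices.

Order the product first by the coordinate in $J$, and then by the parity of the path coordinate. Each vertex has at most $3\cdot26+2=80$ earlier neighbors. A backward path uses each coordinate in $J$ at most twice. It therefore has length $O(\log k)$, and changes the path coordinate by $O(\log k)$. Hence $t_\pi=O(\log^2k)$. ∎

### A.6 Proof of Theorem 5

(a) Suppose such a model exists. The first $t$ vertices of its ordering cut the cycle into arcs. Call an arc *long* if its length exceeds $r$. There is a long arc when $t=1$ and none when $t=k$. Choose $t$ such that there is a long arc at time $t$ and none at time $t+1$. At time $t$ there is then exactly one long arc, and its length is at most $2r$.

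List these $t$ vertices around the cycle as $v_1,\dots,v_t$, with the long arc between $v_t$ and $v_1$. Then $t\ge(k-2r)/r$. By calibration and the triangle inequality for angles,

$$\langle w_{v_1},w_{v_t}\rangle\ge\cos(2r\arccos\rho)>0. \tag{19}$$

These $t$ variables form a DAG autoregression by themselves. No parent link crosses the long arc, so the indices of a parent and its child differ by at most $r$. The precision matrix thus has bandwidth at most $2r$, and consecutive blocks of $2r$ variables form a Markov chain.

Any $m\le4r$ of the variables have a covariance matrix with trace $m$ and determinant at least $\sigma^{2m}$. Its eigenvalues are therefore at least some $\varepsilon=\varepsilon(r,\sigma)>0$. If $X$ and $Y$ are unit-variance linear combinations of two adjacent blocks, their coefficient vectors have squared length at least $1/(2r)$. Hence $\|X\pm Y\|^2\ge\varepsilon/r$, and $|\langle X,Y\rangle|\le1-\varepsilon/(2r)$.

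Conditional expectation from one block to the next thus contracts linear combinations by this factor. By the Markov property, $\langle w_{v_1},w_{v_t}\rangle\to0$ as $k\to\infty$. This contradicts (19).

(b) The $m$ other vertices are conditionally independent given the hubs. By calibration, each has regression coefficient $b=\rho/(1+x)\ge\rho/2$ on both hubs, and the same conditional variance $\sigma^2\le1$. The entry of $\Sigma^{-1}$ between the hubs is

$$-\frac{x}{1-x^2}+\frac{mb^2}{\sigma^2}.$$

It vanishes by assumption, which gives the claim.

(c) There are $g\in(0,1)$ and arbitrarily large cubic graphs whose normalized Laplacians have spectral gap at least $g$ (see Hoory, Linial and Wigderson, 2006). Take $\rho=1-g/4$. Applying the Poincaré inequality to the vectors $w_i$ gives

$$\frac1{k^2}\sum_{i,j}(1-\Sigma_{ij})\le\frac{1-\rho}g=\frac14 .$$

A ball of radius $j$ in a cubic graph has at most $3\cdot2^j$ vertices. So at least half of all ordered pairs are at distance at least $d_0=\log_2k-3$. By (ii), $(1-\rho^{cd_0})/2\le1/4$. Hence $c\le\log2/\{d_0\log(1/\rho)\}$. ∎
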